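# Homotopy transfer over a Hopf algebra by a change of cogenerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bellier's homotopy transfer theorem for operads in modules over a cocommutative Hopf algebra. The projection $\pi$ of a cofree coalgebra onto its cogenerators keeps its universal property when it is replaced by the Kuranishi map $\pi+hm$. After this replacement, the theorem follows from three one-line computations. The proof uses no trees, perturbation lemma, obstruction theory or gauge action, and it needs neither $pi=1$ nor side conditions. We also include a proof of Bellier's description of the homotopy category.

## 1. The theorem and its known proofs

We work over a field $\mathbb K$ of characteristic zero. Let $H$ be a cocommutative Hopf algebra, possibly graded. Let $\mathcal P$ be a quadratic operad in graded $H$-modules with $\mathcal P(0)=0$. Let $\mathcal C$ be its Koszul dual cooperad, and put $\mathcal P_\infty=\Omega\mathcal C$. Definitions are recalled in Section 2.

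**Theorem 1.** *Let $A$ and $B$ be dg $H$-modules. Let $i\colon B\to A$ and $p\colon A\to B$ be equivariant chain maps, and let $h\colon A\to A$ be an equivariant map of degree $1$ such that*
$$1-ip=dh+hd .$$
*Then every $H$-$\mathcal P_\infty$-algebra structure on $A$ induces an $H$-$\mathcal P_\infty$-algebra structure on $B$ and an $\infty$-$H$-morphism $F\colon B\rightsquigarrow A$ with linear part $i$. In particular, if $i$ is a quasi-isomorphism, then $F$ is an $\infty$-$H$-quasi-isomorphism.*

*The new structure extends the naively transferred operations. That is, if $m_\mu$ and $n_\mu$ are corresponding generating operations of arity $r$ on $A$ and $B$, then*
$$n_\mu=p\,m_\mu\, i^{\otimes r}+(\text{terms involving }h),$$
*and the extra terms vanish when $\mu$ corresponds to a generator of $\mathcal P$.*

For Koszul $\mathcal P$ and a quasi-isomorphism $i$, this is the transfer theorem of Bellier [1, §4.2]. Her Theorem A is the case where $A$ is a strict algebra and $i,p$ are inverse homotopy equivalences. Her Theorem B is treated in Section 4.

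### Previous proofs

Bellier checks that the constructions in a non-equivariant proof commute with $H$. The proofs to compare with are therefore those of the ordinary transfer theorem. The direct ones fall into four families.

* **Sums over trees** (Kontsevich–Soibelman [8], Loday–Vallette [11, §10.3]). This is Bellier's route. It uses van der Laan's morphism $\mathrm B\,\mathrm{End}_A\to\mathrm B\,\mathrm{End}_B$, the operadic bar–cobar adjunction, and a separate argument for the extension of $i$.

* **The perturbation lemma** (Gugenheim–Lambe–Stasheff [6], and Berglund [2] for general operads). One extends a contraction to all tensor powers and perturbs it. The hard step is to show that the perturbed maps respect the coalgebra structure.

* **Induction on arity** (Kadeishvili [7], and Petersen [13] for general cooperads). Petersen's short proof derives two obstruction identities in each arity and then corrects both the structure and the morphism. It assumes a quasi-isomorphism of Hom complexes and gives no formulas. One can instead verify explicit recursive formulas by induction. See Markl [12] and Kopřiva [9] for $A_\infty$-algebras under the one-sided hypothesis of Theorem 1, and [3] for a coalgebraic verification in the $A_\infty$ and $L_\infty$ cases.

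* **Gauge action** (Dotsenko–Shadrin–Vallette [5], extended by Campos–Vallette [4]). This is the closest to our proof. It starts from a contraction, so that $pi=1$ and $h^2=hi=ph=0$. The integration theory of pre-Lie algebras gives a formula for the action of the gauge group. A short computation with this formula produces a second structure on $A$ whose operations take values in $i(B)$. That structure restricts to $i(B)\cong B$.

### What is new

The contribution is the proof, since the theorem and the resulting formulas are known. The map $q=\pi+hm$ used below is the formal version of Kuranishi's map [10]. Up to sign conventions, it is the inverse of one of the gauges of [5], and our identity (4) occurs there in pre-Lie notation.

The simplification is to use $q$ as a *cogenerating map*, and to test the morphism equation against $q$ instead of $\pi$. That equation then follows in one line, before the structure equation on $B$ is known. The structure equation follows from it in one more line.

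Compared with [5], this removes the gauge group and its action formula, the intermediate structure on $A$, and the restriction to a subcomplex. As a result the argument applies directly under Bellier's hypotheses, where $i$ need not be injective. Compared with the inductive proofs, no equation is checked arity by arity and no choices are made. Besides the universal property of a cofree coalgebra, the only tool is a geometric series.

## 2. Definitions

This section only fixes the standard language, which is needed to define $\infty$-morphisms in any approach.

Differentials have degree $-1$, and the Koszul sign rule is in force. A homogeneous map $f$ of graded $H$-modules is *equivariant* if $f(xv)=(-1)^{|f||x|}xf(v)$ for $x\in H$. A *dg $H$-module* is a graded $H$-module with an equivariant differential. The algebra $H$ acts on tensor products through its coproduct. Sums, composites, inverses and tensor products of equivariant maps are equivariant. By cocommutativity, so are permutations of tensor factors.

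**Cofree coalgebras.** The generators and relations of $\mathcal P$ are $H$-stable, so $\mathcal C$ is a cooperad in graded $H$-modules. It is graded by *weight*, the number of cogenerators, and its weight-zero part is spanned by the identity. For a graded $H$-module $V$, put
$$\mathcal C(V)=\bigoplus_{r\ge1}\mathcal C(r)\otimes_{\mathbb S_r}V^{\otimes r}.$$
This space inherits the weight grading, and its weight-zero part is $V$. Let $\pi\colon\mathcal C(V)\to V$ be the projection and $\Delta\colon \mathcal C(V)\to\mathcal C(\mathcal C(V))$ the decomposition map. Both are equivariant, $\Delta$ preserves total weight, and $\mathcal C(\pi)\Delta=1$.

For a map $f$ of degree zero, $\mathcal C(f)$ applies $f$ to every input. We write $\mathcal C(f;g)$ for the sum of all ways of applying $g$ to one input and $f$ to the others.

A *morphism* $F\colon\mathcal C(W)\to\mathcal C(V)$ is a map of degree zero with $\Delta F=\mathcal C(F)\Delta$. A *coderivation along $F$* is a homogeneous map $X$ with $\Delta X=\mathcal C(F;X)\Delta$. When $F=1$ we simply say *coderivation*. Composing a coderivation along $F$ with a morphism, on either side, gives a coderivation along the composite morphism. The square of an odd coderivation is a coderivation, because the cross terms cancel.

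Applying $\mathcal C(\pi)$ to the two defining equations gives
$$F=\mathcal C(\pi F)\Delta,\qquad X=\mathcal C(\pi F;\pi X)\Delta. \tag{1}$$
So $F$ is determined by $\pi F$, and is equivariant if $\pi F$ is. The same holds for a coderivation along a given equivariant morphism.

Conversely, cofreeness of $\mathcal C(V)$ means the following [11, Chapters 5 and 6]. Every linear map $\mathcal C(W)\to V$ of degree zero is $\pi F$ for some morphism $F$. Every homogeneous linear map $\mathcal C(V)\to V$ is $\pi X$ for some coderivation $X$.

**Homotopy algebras.** A $\mathcal P_\infty$-algebra structure on a complex $(A,d)$ is the same as a coderivation $D$ of $\mathcal C(A)$ of degree $-1$ with $D^2=0$ and $D|_A=d$ [11, §10.1]. Its generating operations are the components of
$$m=\pi D-d\pi\colon\ \mathcal C(A)\to A ,$$
a map that vanishes on $A$. Since $d^2=0$ and $D^2=0$, we have
$$dm+mD=0. \tag{2}$$

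If $A$ is a dg $H$-module, the structure is an *$H$-$\mathcal P_\infty$-algebra* structure when the action $\mathcal P_\infty(A)\to A$ is equivariant. All operations are composites of generating ones, so this means that $m$ is equivariant. By (1), it is equivalent to ask that $D$ be equivariant. Strict $H$-$\mathcal P$-algebras are the case where $m$ is supported in weight one.

An *$\infty$-$H$-morphism* is an equivariant morphism of the cofree coalgebras that commutes with the codifferentials. Its *linear part* is its restriction to weight zero. It is an *$\infty$-$H$-quasi-isomorphism* if its linear part is a quasi-isomorphism.

## 3. The proof

**Lemma 2 (change of cogenerators).** *Let $q\colon\mathcal C(V)\to V$ be an equivariant map of degree zero with $q|_V=1$.*

(a) *Every equivariant map $f\colon\mathcal C(W)\to V$ of degree zero equals $qF$ for a unique morphism $F\colon\mathcal C(W)\to\mathcal C(V)$, and $F$ is equivariant.*

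(b) *If $X$ is a coderivation along a morphism $F\colon\mathcal C(W)\to\mathcal C(V)$ and $qX=0$, then $X=0$.*

*Proof.* Let $\Phi=\mathcal C(q)\Delta$ be the morphism with $\pi\Phi=q$. Then
$$1-\Phi=\big(\mathcal C(\pi)-\mathcal C(q)\big)\Delta .$$
If $x$ has weight $w$, then $\Delta x$ is a sum of terms $c\otimes x_1\otimes\dots\otimes x_r$ of total weight $w$. If all the $x_j$ have weight zero, then $\mathcal C(\pi)$ and $\mathcal C(q)$ agree on the term. Otherwise $c$ has weight less than $w$. Hence $1-\Phi$ strictly lowers weight, and $\Phi$ is an equivariant automorphism with inverse $\sum_{k\geq0}(1-\Phi)^k$.

For (a), the equation $\pi\Phi F=f$ has the unique solution $F=\Phi^{-1}\mathcal C(f)\Delta$. For (b), the map $\Phi X$ is a coderivation along $\Phi F$ with $\pi\Phi X=0$, so it vanishes by (1). ∎

**Proof of Theorem 1.** Let $D$ and $m$ describe the structure on $A$, and put
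$$q=\pi+hm .$$
Then $q|_A=1$, so Lemma 2 applies. Define an equivariant morphism $F\colon\mathcal C(B)\to\mathcal C(A)$, and then an equivariant coderivation $N$ of $\mathcal C(B)$, by
$$qF=i\pi,\qquad \pi N=d\pi+pmF. \tag{3}$$
By (2),
$$qD-dq=m+hmD-dhm=(1-hd-dh)\,m=ipm. \tag{4}$$
By (4) and (3),
$$qDF=dqF+ipmF=i\,(d\pi+pmF)=i\pi N=qFN. \tag{5}$$
Since $DF-FN$ is a coderivation along $F$, Lemma 2(b) gives $DF=FN$. Therefore
$$\pi N^2=d\pi N+pmFN=p\,(dm+mD)\,F=0. \tag{6}$$
Since $N^2$ is a coderivation, $N^2=0$.

It remains to read off the leading terms. By the proof of Lemma 2,
$$F=\Phi^{-1}\mathcal C(i)=\mathcal C(i)+\sum_{k\ge1}(1-\Phi)^k\,\mathcal C(i),$$
and each term with $k\ge1$ involves $h$ and lowers weight. Thus $F|_B=i$. Since $m$ vanishes in weight zero, the map $n=pmF$ vanishes in weight zero, so $N|_B=d$. For the same reason, $n$ equals $pm\,\mathcal C(i)$ in weight one. In higher weights it differs from $pm\,\mathcal C(i)$ by terms involving $h$. ∎

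**Remark (the usual formulas).** With $f=\pi F$, the definitions (3) read
$$f=i\pi-hm\,\mathcal C(f)\Delta,\qquad n=pm\,\mathcal C(f)\Delta .$$
These are the familiar recursions [2]. Expanding them gives the sums over trees with $i$ on the leaves, $m$ at the vertices and $-h$ on the inner edges. The root carries $-h$ for $f$ and $p$ for $n$. So the proof yields the usual explicit structure, although it does not use the expansion.

**Remark (hypotheses).** Koszulness was not used. Its role is to make $\mathcal P_\infty$ a resolution of $\mathcal P$. The antipode of $H$ was not used either.

## 4. The homotopy category

For completeness we also prove Theorem B of [1]. The argument is the standard rectification argument [11, §11.4], [14], and we claim no novelty for it.

Consider the following three categories:

* $\mathsf A_0$, of dg $H$-$\mathcal P$-algebras with their strict equivariant morphisms;
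* $\mathsf A_1$, of the same objects with their $\infty$-$H$-morphisms;
* $\mathsf A_2$, of all $H$-$\mathcal P_\infty$-algebras with their $\infty$-$H$-morphisms.

Call a morphism a *weak equivalence* if its linear part is a quasi-isomorphism. As in [1], the homotopy category $\mathrm{Ho}$ is the localization at these morphisms.

**Theorem 3.** *If $\mathcal P$ is Koszul, the inclusions induce equivalences*
$$\mathrm{Ho}(\mathsf A_0)\simeq\mathrm{Ho}(\mathsf A_1)\simeq\mathrm{Ho}(\mathsf A_2).$$

We use two textbook facts about ordinary operads. Let $\kappa\colon\mathcal C\to\mathcal P$ be the map that desuspends the weight-one part and is zero in all other weights.

* **Koszul criterion** [11, §7.4]. The operad $\mathcal P$ is Koszul if and only if the Koszul complex $\mathcal P\circ_\kappa\mathcal C$ is acyclic in every positive weight.

* **Cobar construction** [11, §§11.2–11.3]. For a $\mathcal P_\infty$-algebra $(A,D)$, the free algebra $LA=\mathcal P(\mathcal C(A))$ is a dg $\mathcal P$-algebra. Its differential is the sum of the derivation induced by $D$ and the twisting derivation induced by $\mathcal C(A)\xrightarrow{\Delta}\mathcal C(\mathcal C(A))\xrightarrow{\kappa}\mathcal P(\mathcal C(A))$. For a dg $\mathcal P$-algebra $A'$, a linear map $\mathcal C(A)\to A'$ of degree zero extends to a dg algebra morphism $LA\to A'$ if and only if it lifts to an $\infty$-morphism $A\rightsquigarrow A'$.

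*Proof.* If $A$ lies in $\mathsf A_2$, the differential of $LA$ is built from equivariant maps, so $LA$ lies in $\mathsf A_0$. For $A'$ in $\mathsf A_0$, the extension and the lift of a map $\mathcal C(A)\to A'$ are each equivariant exactly when that map is. Hence $L$ is left adjoint to the inclusion $\mathsf A_0\to\mathsf A_2$. The linear part of the unit $\eta_A\colon A\rightsquigarrow LA$ is the inclusion $A\subset\mathcal P(\mathcal C(A))$.

Filter $LA$ increasingly by total weight in $\mathcal P$ and $\mathcal C$. The part of the differential coming from $m$ lowers this weight, and the other parts preserve it. The graded piece of weight zero is $A$. The graded piece of weight $w>0$ is the complex
$$\bigoplus_r(\mathcal P\circ_\kappa\mathcal C)^{(w)}(r)\otimes_{\mathbb S_r}A^{\otimes r}.$$
It is acyclic by the Koszul criterion, the Künneth formula, and exactness of coinvariants in characteristic zero. So the inclusion of $A$ into each stage of the filtration is a quasi-isomorphism. Homology commutes with increasing unions, so $\eta_A$ is a weak equivalence.

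By naturality of $\eta$, the functor $L$ preserves weak equivalences. The counit $\varepsilon$ satisfies $\varepsilon_{A'}\eta_{A'}=1$, so it is also a weak equivalence. Thus $L$ and the inclusion induce mutually inverse equivalences between $\mathrm{Ho}(\mathsf A_2)$ and $\mathrm{Ho}(\mathsf A_0)$. Since $L$ takes values in strict algebras, the adjunction restricts to the full subcategory $\mathsf A_1\subset\mathsf A_2$, and the same argument applies there. ∎

**Remark (zigzags are needed).** Section 4.3 of the arXiv version of [1] also asserts that every $\infty$-$H$-quasi-isomorphism admits one in the opposite direction. This assertion is not part of Theorem A or Theorem B, and it fails in general.

Take $H=\mathbb K[\delta]/(\delta^2)$ with $|\delta|=1$. Let $M$ be the free $H$-module on $x_0,x_1,\dots$, with $|x_k|=2k$, $dx_0=0$, and $dx_k=\delta x_{k-1}$ for $k\geq1$. Let the generators of $\mathcal P$ act by zero on $M$ and on the trivial module $\mathbb K$. Then $x_0\mapsto1$ defines a strict equivariant quasi-isomorphism $M\to\mathbb K$. But $\delta x_0\neq0$, so every equivariant map $\mathbb K\to M$ of degree zero vanishes. Hence there is no $\infty$-$H$-quasi-isomorphism $\mathbb K\rightsquigarrow M$.
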